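\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\K{\mathbb K}
\def\S{\mathbb S}
\def\L{\mathbb L}
\def\E{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Constant $p$-curvature below the critical exponent]{On the uniqueness of $L_p$-Minkowski problems: constant $p$-curvature below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth convex bodies in $\R^{n+1}$, $n\ge2$, whose Gauss curvature $K$ and support function $u$ are related by $K=u^{1-p}$, where $p=-n-1-\eps$ is supercritical. Without any symmetry or pinching assumption, we prove that such a body is the unit ball if $0<\eps\le 2n/(n+1)$, and also if $0<\eps\le c\sqrt n$ for a universal constant $c>0$. In $\R^3$ this covers $-13/3\le p<-3$. We also construct non-spherical solutions for all $\eps\ge C\sqrt{n\log n}$. The length of the supercritical interval of uniqueness is thereby determined up to a factor of order $\sqrt{\log n}$.
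\end{abstract}

\maketitle

\section{Introduction}

Lutwak's $L_p$-Minkowski problem \cite{Lu} asks for a convex body $\K\subset\R^{n+1}$ with prescribed $L_p$-surface area measure; we refer to \cite{CW,S} for background. When the prescribed measure is the spherical measure $dx$, the support function $u>0$ of $\K$ has to satisfy
\begin{equation}\label{MA}
\det(u_{ij}+u\delta_{ij})=u^{p-1}\quad\text{on }\S^n .
\end{equation}
Equivalently, the $p$-curvature $u^{1-p}/K$ is equal to one, where $K$ is the Gauss curvature of $\partial\K$. The unit ball is a solution for every $p$, and the question is for which $p$ it is the only one.

Lutwak, Yang and Zhang conjectured that uniqueness holds for $-n-1<p<1$. In $\R^3$, Huang-Liu-Xu \cite{HLX} proved this for $-1\le p\le0$, and for $0<p<1$ under a curvature pinching condition; see also Andrews \cite{A99} and Andrews-Chen \cite{AC}. Brendle-Choi-Daskalopoulos \cite{BCD} then proved the conjecture in full. Ivaki-Milman \cite{IM} later found an approach through the local Brunn-Minkowski inequality. At the critical exponent $p=-n-1$ the solutions are the centred ellipsoids having the volume of the unit ball \cite{Cal}.

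What remains is the supercritical range
\[
p=-n-1-\eps,\qquad \eps>0 .
\]
For $n=1$, Andrews \cite{A03} showed that uniqueness holds exactly when $\eps\le5$. For $n\ge2$, non-spherical solutions exist for all $\eps>n+4$, that is, beyond the bifurcation from the cubic spherical harmonics; see Andrews \cite{A00}, Andrews-Rajpal \cite{AR}, and the result of Du-Liu-Lu quoted in \cite{LL}. Liu-Lu \cite{LL} (for $n\ge7$) and Gao-Wan \cite{GW} (axisymmetric solutions, for $n\ge11$) found solutions with $\eps$ slightly smaller than $n+4$.

Uniqueness results in this range for $n\geq 2$ are recent. Hu-Ivaki \cite{HI} proved uniqueness among unconditional bodies for $\eps\le1$. Without symmetry, Wan \cite{W}, Liu-Lu \cite{LL} and Rajpal \cite{R} proved uniqueness for $\eps$ sufficiently small, depending on $n$. The intervals in \cite{LL,R} come from compactness arguments and are not explicit. Wan's argument, which we know from its description in \cite{R}, rests on a quantitative spectral gap obtained from the Kannan-Lov\'asz-Simonovits (KLS) inequality.

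We show that the interval of uniqueness contains $(0,1]$ and more in every dimension, and that its length tends to infinity with $n$.

\begin{theorem}\label{main}
Let $n\ge2$, and let $\K\subset\R^{n+1}$ be a convex body whose support function $u\in C^4(\S^n)$ is a positive solution of \eqref{MA}. Then $\K$ is the unit ball in each of the following cases:
\begin{itemize}
\item[(i)] $-n-1-\dfrac{2n}{n+1}\le p<-n-1$;
\item[(ii)] $-n-1-c\sqrt n\le p<-n-1$, where $c>0$ is a universal constant.
\end{itemize}
\end{theorem}

Part (i) uses only classical tools. Part (ii) uses the dimension-free KLS inequality, proved in the recent preprints \cite{BKL,BK}. With Klartag's published bound \cite{K23} in its place, the same proof gives (ii) with $c\sqrt{n/\log n}$ instead of $c\sqrt n$.

The second theorem shows that (ii) is sharp up to a logarithmic factor. In particular, in high dimensions uniqueness is lost long before the bifurcation value $\eps=n+4$.

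\begin{theorem}\label{non}
There is a universal constant $C$ such that, for all $n\ge2$ and all $p\le-n-1-C\sqrt{n\log n}$, equation \eqref{MA} has a smooth, positive, nonconstant solution with the symmetries of the cube. For all sufficiently large $n$ one can take $C=4$.
\end{theorem}

Thus, if $\eps_n$ is the supremum of all $\eps_0$ such that uniqueness holds for $0<\eps<\eps_0$, then
\[
\max\Big\{\frac{2n}{n+1},\,c\sqrt n\Big\}\le\eps_n\le C\sqrt{n\log n}.
\]
We do not determine $\eps_n$ exactly. In $\R^3$, Theorem \ref{main} and \cite{BCD} show that the only solutions with $-13/3\le p<1$ are the unit ball and the ellipsoids at $p=-3$, while the range $-9\le p<-13/3$ is left open.

Solutions of \eqref{MA} are the self-similar shrinkers of the flow $\partial_tX=-K^\alpha\nu$ with $\alpha=1/(1-p)$. For instance, Theorem \ref{main} (i) says that every smooth closed strictly convex shrinker in $\R^3$ is a round sphere when $3/16\le\alpha<1/4$.

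Let us compare our method with earlier ones. The spectral approach to the supercritical range \cite{Du,HI,R,W} follows \cite{IM} in testing the Hilbert-Brunn-Minkowski operator on the position vector. In the form given in \cite{R}, it needs the first eigenvalue above $n$ to exceed $n+\eps$. For general convex bodies that eigenvalue admits no lower bound better than $n+1$, because of the cube \cite{KM}. We use only the eigenvalue $n$, but apply it to the entries of the Hessian $G=D^2(u^2/2)$. We differentiate the equation twice, test the result against $G$, and compare the two third order terms by symmetry. This device is borrowed from the work of Chen-Klartag \cite{CK} and Letwin \cite{Le} on moment measures of log-concave distributions, which builds on Klartag \cite{K14}. Here it gives an upper bound for the variance of $G$, and the main task is to bound the terms on the right hand side by that same variance. The functional used for Theorem \ref{non} is the standard one, cf.\ \cite{A00,AR}; what is new there is the comparison body.

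Section 2 collects the inequalities that we quote and some identities for solutions. In Section 3 we derive the inequality \eqref{key} and deduce from it the two cases of Theorem \ref{main}. Theorem \ref{non} is proved in Section 4.

\section{Preliminaries}

Throughout, $N=n+1$ and $p=-N-\eps$ with $\eps>0$. For matrices, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Hilbert-Schmidt product and norm, and $\|\cdot\|$ is the operator norm. We write $D$ for derivatives in $\R^N$ and $\nabla$ for covariant derivatives on $\S^n$. The letters $c,C$ denote positive universal constants which may change from line to line.

\subsection{Basics of convex geometry}
Let $\K$ be a convex body with the origin in its interior. Its support function $u$ is extended to $\R^N$ with homogeneity one, and its polar body is $\K^\circ=\{u\le1\}$. Suppose that $u$ is smooth and that $b=(u_{ij}+u\delta_{ij})$ is positive definite on $\S^n$. Then $X=Du=ux+\nabla u$ is the boundary point with outer normal $x$, and the surface area measure is $\det b\,dx$.

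Hilbert's local form of the Brunn-Minkowski inequality (see \cite{IM,KM}) states that
\begin{equation}\label{LBM}
n\int_{\S^n}f^2\,u\det b\,dx\le\int_{\S^n}u\,\la b^{-1}\nabla f,\nabla f\ra\,u\det b\,dx
\end{equation}
for all smooth $f$ with $\int f u\det b\,dx=0$.

The following facts are needed only for Theorem \ref{main} (ii). Let $\Lambda=\Lambda_N\ge1$ be the least constant such that
\begin{equation}\label{KLS}
\Var_\mu f\le\Lambda\,\|\Cov\mu\|\int|Df|^2d\mu
\end{equation}
for every log-concave probability measure $\mu$ on $\R^N$ and every locally Lipschitz $f$. Then $\Lambda\le C\log N$ by \cite{K23}, and $\Lambda\le C$ by \cite{BKL,BK}. By Gromov-Milman \cite{GM}, if $\mu$ satisfies a Poincar\'e inequality $\Var_\mu f\le a^2\int|Df|^2d\mu$, then every $1$-Lipschitz $f$ satisfies
\begin{equation}\label{GM}
\mu\Big\{\Big|f-\int f\,d\mu\Big|\ge s\Big\}\le Ce^{-cs/a}\qquad(s>0).
\end{equation}
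Finally, Borell's lemma (see \cite[Chapter 2]{BGVV}) gives, for every log-concave probability measure $\mu$ and every linear map $B$,
\begin{equation}\label{Bor}
\Big(\int|By|^4d\mu\Big)^{1/2}\le C\int|By|^2d\mu .
\end{equation}

\subsection{Identities for solutions}
In Sections 2 and 3, $\K$ is a dilate of a solution of \eqref{MA}, so that $\det b=c_0u^{p-1}$ for some $c_0>0$. By convexity $b>0$, and by Schauder theory $u$ is smooth. We write
\[
\E f=\frac{\int_{\S^n}f u^p\,dx}{\int_{\S^n}u^p\,dx}.
\]
This is the average with respect to the cone-volume measure $u\det b\,dx$. For a tangent vector field $W$ on $\S^n$, integration by parts gives
\begin{equation}\label{ibp}
\E\dv W=-p\,\E\big[\la W,\nabla u\ra/u\big].
\end{equation}

The first lemma is known. The isotropy in it is a case of the obstruction of Chou-Wang \cite{CW}, and it underlies \cite{LL,R,W} as well.

\begin{lemma}\label{mom}
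For every $N\times N$ matrix $B$,
\[
\E[x/u]=0,\qquad \E X=-\frac\eps n\,\E\nabla u,\qquad \E[x\otimes x]=\frac IN,\qquad \E\big[\la Bx,\nabla u\ra/u\big]=0 .
\]
\end{lemma}

\begin{proof}
The first identity says that $\int x\det b\,dx=0$. Applying \eqref{ibp} to $u(e-\la e,x\ra x)$ for constant vectors $e$ gives $n\E[ux]=(p+1)\E\nabla u$, which implies the second.

Put $m=\tr B/N-\E\la Bx,x\ra$. The divergence theorem on $\K$ gives $\E[\la X,Bx\ra/u]=\tr B/N$, that is, $\E[\la Bx,\nabla u\ra/u]=m$. The field $Bx-\la Bx,x\ra x$ has divergence $\tr B-N\la Bx,x\ra$, so \eqref{ibp} gives $Nm=-pm$. Since $p\ne-N$, we get $m=0$.
\end{proof}

Let $\varphi=u^2/2$ and $G=D^2\varphi$ on $\R^N\setminus\{0\}$. The matrix $G$ is homogeneous of degree zero. On $\S^n$ put
\[
w=u^2,\qquad v=u\nabla u .
\]
With respect to the splitting $\R^N=\R x\oplus x^\perp$,
\begin{equation}\label{block}
G=X\otimes X+uD^2u=\begin{pmatrix}w&v^T\\ v&\nabla u\otimes\nabla u+ub\end{pmatrix}.
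\end{equation}
In particular
\[
Gx=wx+v=uX,\qquad \tr G=Nw+\dv v .
\]
The Schur complement of $w$ in \eqref{block} is $ub$. Hence $G>0$ and $\det G=u^{n+2}\det b=c_0u^{-\eps}$ on $\S^n$. By homogeneity,
\begin{equation}\label{det}
\log\det G(y)=\eps\big(\log|y|-\log u(y)\big)+\log c_0\qquad(y\ne0).
\end{equation}

Apply \eqref{ibp} to the fields $v$, $wv$ and $w(Sx-\la Sx,x\ra x)$, where $S$ is a trace-free matrix. This gives, respectively,
\begin{align}
\E\tr G&=N\E w+(N+\eps)\E|\nabla u|^2,\label{i1}\\
\E[w\tr G]&=N\E w^2+(N+\eps-2)\E|v|^2,\label{i2}\\
N\E[w\la Sx,x\ra]&=-(N+\eps-2)\E\la v,Sx\ra.\label{i3}
\end{align}

Functions on $\S^n$ are identified below with their extensions of degree zero. Subscripts on $\varphi,f,g$ denote Euclidean partial derivatives, $(G^{kl})=G^{-1}$, and repeated indices are summed. Define
\[
\mathcal Lf=u^2G^{kl}f_{kl},\qquad \Gamma(f,g)=u^2G^{kl}f_kg_l .
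\]

\begin{lemma}\label{op}
For smooth functions $f,g$ on $\S^n$,
\begin{equation}\label{poin}
\E[g\mathcal Lf]=-\E\,\Gamma(f,g),\qquad n\,\E(f-\E f)^2\le\E\,\Gamma(f,f).
\end{equation}
Moreover, with $Q_{ij}=wG^{kr}G^{ls}\varphi_{kli}\varphi_{rsj}$, we have on $\S^n$
\begin{equation}\label{LG}
\mathcal LG=Q+\eps\big[w(I-2x\otimes x)-G+2X\otimes X\big].
\end{equation}
\end{lemma}

\begin{proof}
The vector field $W^k=u^{2-N}(\det G)G^{kl}f_l\,g$ is homogeneous of degree $1-N$. Its flux through $\{|y|=r\}$ is therefore independent of $r$, and its Euclidean divergence has integral zero over $\S^n$. The cofactor matrix of $G$ is divergence free. Also $G^{-1}Du=y/u$ and $\la y,Df\ra=0$, so the derivative of $u^{2-N}$ does not contribute. The divergence is thus $u^{-N}\det G\,(g\mathcal Lf+\Gamma(f,g))$. Since $u^{-N}\det G=c_0u^p$ on $\S^n$, the first identity follows.

By \eqref{block}, the $x^\perp$ block of $G^{-1}$ is $(ub)^{-1}$. So $\Gamma(f,f)=u\la b^{-1}\nabla f,\nabla f\ra$, and the inequality in \eqref{poin} is \eqref{LBM}.

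Finally, $w\,\partial_i\partial_j\log\det G=\mathcal LG_{ij}-Q_{ij}$, and on $\S^n$
\[
D^2\log|y|=I-2x\otimes x,\qquad D^2\log u=(G-2X\otimes X)/w .
\]
Hence \eqref{LG} follows by differentiating \eqref{det} twice.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with an inequality that holds for all $\eps>0$, and then treat the two cases in separate subsections. Write
\[
\bar G=\E G=\gamma I+S,\quad \tr S=0,\qquad\qquad \Theta=\E|G-\bar G|^2 .
\]

Take the inner product of \eqref{LG} with $G$ and average. By \eqref{poin},
\begin{equation}\label{tested}
\E\sum_{i,j}\Gamma(G_{ij},G_{ij})+\E\la G,Q\ra=\eps\,\E\big[|G|^2-w\tr G+2w^2-2\la GX,X\ra\big].
\end{equation}
At a given point choose coordinates in which $G$ is diagonal, with eigenvalues $\lambda_i>0$. As $\varphi_{ijk}$ is symmetric in its indices,
\[
\la G,Q\ra=w\sum_{i,j,k}\frac{\lambda_i\varphi_{ijk}^2}{\lambda_j\lambda_k}
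=\frac w2\sum_{i,j,k}\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}\Big)\frac{\varphi_{ijk}^2}{\lambda_k}
\ge w\sum_{i,j,k}\frac{\varphi_{ijk}^2}{\lambda_k}=\sum_{i,j}\Gamma(G_{ij},G_{ij}).
\]
By \eqref{poin}, the left hand side of \eqref{tested} is therefore at least $2n\Theta$. On the right hand side, $X=ux+v/u$ and $Gx=wx+v$ give
\[
\la GX,X\ra=w^2+2|v|^2+\la Gv,v\ra/w .
\]
We arrive at the basic inequality
\begin{equation}\label{key}
2n\,\Theta\le\eps R-2\eps\,\E\frac{\la Gv,v\ra}{w},\qquad\text{where }R:=\E\big[|G|^2-w\tr G-4|v|^2\big].
\end{equation}
In both cases we shall bound $R$ by a multiple of $\Theta$.

\subsection{Case I, $0<\eps\le 2n/(n+1)$}
We claim that
\begin{equation}\label{RN}
R\le N\Theta\qquad\text{whenever }0<\eps\le N .
\end{equation}

Let $A=G-\gamma I$, so that $\E A=S$ and $\E|A|^2=\Theta+|S|^2$. At each $x\in\S^n$ we have the orthogonal decompositions
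\begin{align*}
A&=tI+\tfrac Nn\beta\big(x\otimes x-\tfrac IN\big)+(v\otimes x+x\otimes v)+A',\\
S&=\tfrac Nn s\big(x\otimes x-\tfrac IN\big)+(v_S\otimes x+x\otimes v_S)+S'.
\end{align*}
Here $t=\tr A/N$, $\beta=w-\gamma-t$, $s=\la Sx,x\ra$ and $v_S=Sx-sx$, while $A'$ and $S'$ are symmetric, trace-free and annihilate $x$. Since $G-wI=A-(t+\beta)I$, we obtain
\begin{align*}
|A|^2&=Nt^2+\tfrac Nn\beta^2+2|v|^2+|A'|^2,\\
|G-wI|^2&=\tfrac{N^2}n\beta^2+2|v|^2+|A'|^2,\\
|S|^2&=\tfrac Nns^2+2|v_S|^2+|S'|^2 .
\end{align*}
By \eqref{i2}, $R=\E[|G-wI|^2+(N+\eps-6)|v|^2]$. Therefore
\begin{equation}\label{RXi}
R=N\Theta+N|S|^2-\Xi,\qquad \Xi:=\E\big[N^2t^2+(N+4-\eps)|v|^2+n|A'|^2\big],
\end{equation}
and it remains to show that $N|S|^2\le\Xi$.

By Lemma \ref{mom},
\[
\E s=0,\qquad \E[s^2+|v_S|^2]=\E|Sx|^2=|S|^2/N .
\]
The first of these and \eqref{i3} give $\E[\beta s]=-\E[ts]-\frac{N+\eps-2}{N}\E\la v,v_S\ra$. Hence
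\begin{align*}
|S|^2=\E\la A,S\ra&=\E\Big[\frac Nn\beta s+2\la v,v_S\ra+\la A',S'\ra\Big]\\
&=\E\Big[-\frac Nn ts+\frac{N-\eps}{n}\la v,v_S\ra+\la A',S'\ra\Big].
\end{align*}
For $0<\eps\le N$ we have $(N-\eps)^2\le(n+1)(N-\eps)\le n(N+4-\eps)$. The Cauchy-Schwarz inequality now yields
\begin{align*}
|S|^4&\le\Xi\cdot\E\Big[\frac{s^2}{n^2}+\frac{(N-\eps)^2|v_S|^2}{n^2(N+4-\eps)}+\frac{|S'|^2}n\Big]
\le\Xi\cdot\E\Big[\frac{s^2}{n^2}+\frac{|v_S|^2+|S'|^2}n\Big]\\
&=\Xi\cdot\frac1n\,\E\big[|S|^2-s^2-|v_S|^2\big]=\Xi\cdot\frac{|S|^2}N .
\end{align*}
Thus $N|S|^2\le\Xi$, and \eqref{RN} follows from \eqref{RXi}.

Combining \eqref{key} and \eqref{RN},
\[
(2n-\eps N)\,\Theta+2\eps\,\E\frac{\la Gv,v\ra}w\le0 .
\]
Since $\eps N\le2n$ and $G>0$, this forces $v\equiv0$. So $u$ is constant, and \eqref{MA} gives $u\equiv1$. \qed

\subsection{Case II, $0<\eps\le c\sqrt n$}
Let $\eta=\sqrt{\Lambda/N}$, with $\Lambda$ as in \eqref{KLS}. We prove uniqueness for $\eps\le\delta/\eta=\delta\sqrt{N/\Lambda}$, where $\delta>0$ is a small universal constant. The constants $c,C$ below do not depend on $\delta$. In view of Case I we may assume
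\begin{equation}\label{range}
1\le\eps\le\delta/\eta .
\end{equation}
Then $N^{-1/2}\le\eta\le\delta$. In particular, by decreasing $\delta$ we may assume that $N$ is as large as we wish. Put $\Omega=\{y\in\R^N:|y|<1/2\}$.

The idea is that the cone-volume measure of $\K$ comes from the uniform measure on $\K^\circ$ with the weight $|y|^\eps$. In the range \eqref{range} this weight is nearly constant, and \eqref{KLS} will give a gain of order $N/\Lambda$ over \eqref{RN}.

\begin{lemma}\label{shell}
Let $\mu$ be a log-concave probability measure on $\R^N$ such that $\Sigma=\int y\otimes y\,d\mu$ satisfies $\tr\Sigma=1$ and $\|\Sigma\|\le2/N$. Then $\mu(\Omega)\le N^{-2}$, and
\begin{align}
\int(|y|^t-1)^2d\mu&\le C\delta^2&&\text{for }0\le t\le2\delta/\eta,\label{s1}\\
\Big\|\int|y|^t\,y\otimes y\,d\mu-\Sigma\Big\|&\le C\delta/N&&\text{for }-1\le t\le2\delta/\eta.\label{s2}
\end{align}
\end{lemma}

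\begin{proof}
Since $\Cov\mu\le\Sigma$, \eqref{KLS} gives
\begin{equation}\label{Pmu}
\Var_\mu f\le2\eta^2\int|Df|^2d\mu .
\end{equation}
So the mean of $|y|$ is within $2\eta^2$ of $1$. By \eqref{GM}, $r=||y|-1|$ satisfies $\mu\{r\ge s\}\le Ce^{-cs/\eta}$. As $1/\eta\ge c\sqrt{N/\log N}$ and $N$ is large, $\mu(\Omega)\le N^{-2}$.

Outside $\Omega$ we have $|\log|y||\le2r$. Hence, for $|t|\le2\delta/\eta$,
\[
\big||y|^t-1\big|\le4\delta\,(r/\eta)\,e^{4\delta r/\eta}\quad\text{on }\Omega^c,\qquad\text{and so}\qquad\int_{\Omega^c}(|y|^t-1)^2d\mu\le C\delta^2 .
\]
For $t\ge0$ the contribution of $\Omega$ is at most $N^{-2}\le\delta^2$, which proves \eqref{s1}.

For a unit vector $\theta$ and $t\ge-1$, the function $\la y,\theta\ra^2\big||y|^t-1\big|$ is at most $1$ on $\Omega$. Using Cauchy-Schwarz and \eqref{Bor} on $\Omega^c$, its integral is at most $N^{-2}+C\delta\la\Sigma\theta,\theta\ra\le C\delta/N$. This proves \eqref{s2}.
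\end{proof}

From now on $\mu$ is the uniform probability measure on $\K^\circ$, and $\K$ is dilated so that $\int|y|^2d\mu=1$. Let
\[
d\tilde\mu=Z^{-1}|y|^\eps d\mu,\qquad Z=\int|y|^\eps d\mu .
\]
Write $y=\rho x/u(x)$, where $x=y/|y|$ and $\rho=u(y)\in[0,1]$. By polar coordinates, $x$ and $\rho$ are independent under $\tilde\mu$. The law of $x$ is proportional to $u^pdx$, and $\rho$ has density $(N+\eps)\rho^{N+\eps-1}$. We may therefore use the symbol $\E$ for integration against $\tilde\mu$ too. Functions such as $w$, $\nabla u$ and $X$ are then evaluated at $x$. By Lemma \ref{mom},
\begin{equation}\label{iso}
\E y=0,\qquad \int|y|^{\eps-2}y\otimes y\,d\mu\ \text{ is a multiple of }I .
\end{equation}

\begin{lemma}\label{pos}
The matrix $\Sigma=\int y\otimes y\,d\mu$ satisfies $\|\Sigma-I/N\|\le C\delta/N$.
\end{lemma}

\begin{proof}
For $t\in J=[1,\max\{2,\eps\}]$ consider $F_t(P)=\int\la Py,y\ra^{t/2}d\mu$ on positive definite matrices of determinant one. It is proper, uniformly in $t\in J$, so it has a minimiser. A matrix $P$ is critical if and only if the image $\mu'$ of $\mu$ under $P^{1/2}$ has the property that $\int|y|^{t-2}y\otimes y\,d\mu'$ is a multiple of $I$.

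Every critical point is a strict global minimum (compare the convexity along affine orbits in \cite{AR}). Indeed, any other competitor is $P^{1/2}e^TP^{1/2}$ with $T\ne0$ symmetric and trace-free. Since $\la e^Tx,x\ra\ge e^{\la Tx,x\ra}$ for $|x|=1$,
\[
\int\la e^Ty,y\ra^{t/2}d\mu'>\int|y|^t\Big(1+\frac t2\la Tx,x\ra\Big)d\mu'=\int|y|^td\mu' .
\]
So there is a unique critical point $P_t$, and by compactness it depends continuously on $t$. By \eqref{iso}, $P_\eps=I$.

Let $\mu_t$ be the image of $\mu$ under the positive multiple of $P_t^{1/2}$ for which $\Sigma_t=\int y\otimes y\,d\mu_t$ has trace one. Then $\Sigma_2=I/N$ and $\Sigma_\eps=\Sigma$. Suppose that $\|\Sigma_t\|\le2/N$. By \eqref{s2} with exponent $t-2$, the matrix $\Sigma_t$ is within $C\delta/N$ of a multiple of $I$. Taking traces, $\|\Sigma_t-I/N\|\le C\delta/N\le1/(2N)$. Hence the set of $t\in J$ with $\|\Sigma_t\|\le2/N$ is nonempty, closed and open. It contains $\eps$, and the lemma follows.
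\end{proof}

Consequently \eqref{Pmu} and Lemma \ref{shell} hold for $\mu$, and
\begin{equation}\label{tilt}
|Z-1|\le C\delta,\qquad \tilde\mu(\Omega)\le2N^{-2},\qquad \|\E[y\otimes y]-I/N\|\le C\delta/N .
\end{equation}

Consider the vector fields
\[
Y=D\varphi(y)-\bar Gy=(G-\bar G)y=\rho X-\bar Gy,\qquad y_S=Sy-\la Sx,x\ra y,
\]
and put $\tau^2=\E|y_S|^2$. We have $DY=G-\bar G$. The component of $Y$ orthogonal to $x$ is
\begin{equation}\label{Yperp}
Y^\perp=\rho\nabla u-y_S .
\end{equation}
The two terms in \eqref{Yperp} are orthogonal in $L^2(\tilde\mu)$, by the last identity of Lemma \ref{mom}. Therefore
\begin{equation}\label{orth}
\E\rho^2\cdot\E|\nabla u|^2\le\E|Y|^2,\qquad \tau^2=-\E\la Y,y_S\ra .
\end{equation}
On $\Omega$ we have $|Y|\le|G-\bar G|/2$, so by \eqref{tilt},
\begin{equation}\label{bad}
\E[|Y|^2\mathbf 1_\Omega]\le\Theta,\qquad \E[|Y|\mathbf 1_\Omega]\le\sqrt\Theta/N .
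\end{equation}

\begin{lemma}\label{gain}
We have
\[
\E[|Y|^2\mathbf 1_{\Omega^c}]\le C\eta^2\Theta,\qquad \tau^2\le C\eta^2\Theta,\qquad |S|^2\le C\Lambda\Theta .
\]
\end{lemma}

\begin{proof}
Let $\chi(y)\in[0,1]$ vanish for $|y|\le1/4$, equal $1$ for $|y|\ge1/2$, and satisfy $|D\chi|\le4$. Put $f=\chi Y$ and $F=|y|^{\eps/2}f$. Then
\[
|Df|\le3|G-\bar G|,\qquad |DF|\le|y|^{\eps/2}\big(|Df|+2\eps|f|\big).
\]
Moreover, by \eqref{s1},
\[
\Big|\int F\,d\mu-Z\,\E f\Big|=\Big|\int F\,(1-|y|^{\eps/2})\,d\mu\Big|\le C\delta\Big(\int|F|^2d\mu\Big)^{1/2}.
\]
Apply \eqref{Pmu} to the components of $F$. Since $\int|F|^2d\mu=Z\E|f|^2$ and $\eps\eta\le\delta$, we obtain
\begin{equation}\label{ground}
\E|f|^2\le C|\E f|^2+C\eta^2\Theta+C\delta^2\,\E|f|^2 .
\end{equation}
By \eqref{iso} and Lemma \ref{mom}, $\E Y=-(\eps/n)\,\E\rho\cdot\E\nabla u$. Also $(\eps/n)^2\le4\delta^2\eta^2$, because $\Lambda\geq1$. So \eqref{orth} and \eqref{bad} give
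\[
|\E f|^2\le2|\E Y|^2+2\Theta/N^2\le8\delta^2\eta^2\big(\E|f|^2+\Theta\big)+2\eta^2\Theta .
\]
For small $\delta$, \eqref{ground} now yields $\E|f|^2\le C\eta^2\Theta$. This proves the first estimate.

Next we show that
\begin{equation}\label{lower}
\tau^2\ge c|S|^2/N .
\end{equation}
By Lemma \ref{pos} and $\tr S=0$,
\[
\frac{|S|^2}{2N}\le\int|Sy|^2d\mu\le\frac{2|S|^2}N,\qquad \Big|\int\la Sy,y\ra\,d\mu\Big|=\big|\la S,\Sigma-I/N\ra\big|\le\frac{C\delta|S|}{\sqrt N}.
\]
Together with \eqref{Pmu} and $\eta\le\delta$, this gives $\int\la Sy,y\ra^2d\mu\le C\delta^2|S|^2/N$. Let $H=\{|y|^\eps\ge1/2\}$. Then $H\subset\Omega^c$, as $\eps\ge1$, and $\mu(H^c)\le C\delta^2$ by \eqref{s1}. By \eqref{Bor}, $\int_{H^c}|Sy|^2d\mu\le C\delta|S|^2/N$. Since $|y_S|^2=|Sy|^2-\la Sy,y\ra^2/|y|^2$, we conclude that
\[
Z\tau^2\ge\frac12\int_H\big(|Sy|^2-4\la Sy,y\ra^2\big)d\mu\ge\Big(\frac14-C\delta\Big)\frac{|S|^2}N,
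\]
which is \eqref{lower}.

Finally, split the second identity of \eqref{orth} over $\Omega^c$ and $\Omega$. The first estimate, \eqref{bad} and \eqref{lower} give
\[
\tau^2\le C\tau\eta\sqrt\Theta+|S|\sqrt\Theta/N\le C\tau\eta\sqrt\Theta .
\]
Hence $\tau^2\le C\eta^2\Theta$, and $|S|^2\le CN\eta^2\Theta=C\Lambda\Theta$ by \eqref{lower}.
\end{proof}

We now return to \eqref{key}. Note that \eqref{range} implies
\begin{equation}\label{small}
\eps\Lambda\le\delta\eta N\le\delta^2N,\qquad \eps\eta^2\le\delta^2,\qquad \eps\le N .
\end{equation}

First we bound $\gamma$. By Lemma \ref{gain},
\[
R\le\E|G|^2=\Theta+|S|^2+N\gamma^2\le C\Lambda\Theta+N\gamma^2 .
\]
So \eqref{key} and \eqref{small} give $\Theta\le2\eps\gamma^2$, and thus $\eta\sqrt\Theta\le2\delta\gamma$. We have $\la\bar Gy,y\ra=\rho^2-\la Y,y\ra$ and $\bar G>0$. Using \eqref{tilt}, \eqref{bad} and Lemma \ref{gain},
\[
(1-C\delta)\gamma\le\E\la\bar Gy,y\ra\le1+C\eta\sqrt\Theta\le1+C\delta\gamma .
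\]
Hence $\gamma\le3/2$.

Now we estimate $R$ more carefully. By \eqref{i1},
\[
N\gamma^2-N\E w^2\le2N\gamma(\gamma-\E w)=2\gamma(N+\eps)\E|\nabla u|^2 .
\]
Combining this with \eqref{i2} and $|v|^2=w|\nabla u|^2$, we get
\begin{align*}
R&=\Theta+|S|^2+N\gamma^2-N\E w^2-(N+\eps+2)\E|v|^2\\
&\le\Theta+|S|^2+(N+\eps)\,\E\big[(2\gamma-w)|\nabla u|^2\big]\\
&\le\Theta+|S|^2+6N\,\E\big[|\nabla u|^2\mathbf 1_{\{w<3\}}\big].
\end{align*}
If $w<3$ and $\rho\ge9/10$, then $|y|=\rho/\sqrt w>1/2$. The event $\{\rho\ge9/10\}$ is independent of $x$ and has probability at least $1/2$. Hence, by \eqref{Yperp} and Lemma \ref{gain},
\[
\E\big[|\nabla u|^2\mathbf 1_{\{w<3\}}\big]\le C\,\E\big[\rho^2|\nabla u|^2\mathbf 1_{\Omega^c}\big]\le C\,\E\big[|Y|^2\mathbf 1_{\Omega^c}\big]+C\tau^2\le C\eta^2\Theta .
\]
It follows that $R\le C\Lambda\Theta$. By \eqref{key} and \eqref{small},
\[
2n\,\Theta\le C\eps\Lambda\,\Theta\le C\delta^2N\,\Theta .
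\]
For small $\delta$ this forces $\Theta=0$, and then $S=0$ by Lemma \ref{gain}. So $G=\gamma I$ and $w=\la Gx,x\ra$ is constant. The original solution is therefore constant, and equal to $1$ by \eqref{MA}.

We have proved uniqueness for $0<\eps\le\delta\sqrt{N/\Lambda}$. Since $\Lambda\le C$, this gives Theorem \ref{main} (ii). \qed

\section{Proof of Theorem \ref{non}}

Let $\omega_k$ be the volume of the unit ball $B^k\subset\R^k$. Let $\mathcal C$ be the class of convex bodies in $\R^N$ invariant under permutations and sign changes of the coordinates. For $\L\in\mathcal C$ with support function $u_\L$, define
\[
\Phi_p(\L)=\frac{V(\L)}{\omega_N}\Big(\frac1{N\omega_N}\int_{\S^n}u_\L^p\,dx\Big)^{-N/p}.
\]
This functional is dilation invariant and equals $1$ on balls. By H\"older's inequality, it does not decrease when $p<0$ decreases.

\begin{lemma}\label{var}
Let $p<0$. If $\Phi_p(\L)>1$ for some $\L\in\mathcal C$, then \eqref{MA} has a smooth, positive, nonconstant solution which is the support function of a body in $\mathcal C$.
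\end{lemma}

\begin{proof}
A body in $\mathcal C$ having $e_1$ on its boundary contains the cross-polytope with vertices $\pm e_i$ and is contained in $[-1,1]^N$. By Blaschke selection, $\Phi_p$ has a maximiser $\K\in\mathcal C$, and $\K$ is not a ball. Let $u>0$ be its support function and $\sigma_\K$ its surface area measure.

Let $g$ be an invariant continuous function on $\S^n$. For small $|s|$, let $\K_s\in\mathcal C$ be the Wulff shape of $u+sg$. Since $u_{\K_s}\le u+sg$ and $p<0$, the function
\[
s\mapsto V(\K_s)\Big(\int_{\S^n}(u+sg)^pdx\Big)^{-N/p}
\]
has a maximum at $s=0$. By Aleksandrov's variational lemma \cite[\S7.5]{S}, the derivative of $V(\K_s)$ at $s=0$ is $\int g\,d\sigma_\K$. Hence
\[
\int g\,d\sigma_\K=c_0\int g\,u^{p-1}dx,\qquad c_0=\frac{NV(\K)}{\int u^pdx}.
\]
Both measures are invariant, so $d\sigma_\K=c_0u^{p-1}dx$. After a dilation, $c_0=1$. The density $u^{p-1}$ is positive and Lipschitz. By Caffarelli's regularity theory for the Minkowski problem (\cite{Caf}, see also \cite[Proposition 1.2]{CW}), $u\in C^{2,\alpha}$. Then $u$ is smooth by Schauder theory.
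\end{proof}

Let $n$ be large, and put
\[
\eps=4\sqrt{n\log n},\qquad a=\sqrt{\frac{2\log(4N)}N}<1,\qquad \L=B^N\cap[-a,a]^N .
\]
The set $\{|y_i|>a\}$ occupies at most a fraction $2e^{-Na^2/2}=1/(2N)$ of the unit sphere \cite[Lemma 2.2]{Ba}, and hence of the unit ball. Thus $V(\L)\ge\omega_N/2$.

Write $y=(y_1,y')$. Since $u_\L(y)\le a|y_1|+|y'|$, the polar body $\L^\circ$ contains the cone $\{y_1\ge0,\ ay_1+|y'|\le1\}$. Therefore, with $\Gamma$ now denoting Euler's function,
\begin{align*}
\int_{\S^n}u_\L^p\,dx&=(N+\eps)\int_{\L^\circ}|y|^\eps dy\ge(N+\eps)\,\omega_n\int_0^{1/a}r^\eps(1-ar)^ndr\\
&=\frac{\omega_n}{a^{\eps+1}}\cdot\frac{\Gamma(\eps+1)\Gamma(N)}{\Gamma(N+\eps)}\ge\frac{\omega_N}2\Big(\frac{\eps}{e\,a\,(N+\eps)}\Big)^\eps .
\end{align*}
In the last step we used $\Gamma(\eps+1)\ge(\eps/e)^\eps$, $\Gamma(N+\eps)\le(N+\eps)^\eps\Gamma(N)$, $\omega_N\le2\omega_n$ and $a<1$. As $n\to\infty$,
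\[
\frac{\eps}{e\,a\,(N+\eps)}\longrightarrow\frac4{e\sqrt2}>1.04,\qquad -\frac Np\longrightarrow1 .
\]
Consequently, for large $n$,
\[
\Phi_p(\L)\ge\frac12\Big(\frac{1.04^{\,\eps}}{2N}\Big)^{-N/p}>1 .
\]
By monotonicity the same holds for every $p\le-n-1-4\sqrt{n\log n}$, and Lemma \ref{var} gives the required solution.

In each of the finitely many remaining dimensions, $\Phi_p([-1,1]^N)\to2^N/\omega_N>1$ as $p\to-\infty$. So Lemma \ref{var} applies there too, once $C$ is large enough. \qed

\end{document}
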